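# Negative heat capacity at every energy of the droplet regime in a macroscopic system with short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** At phase separation the microcanonical entropy $S(E)$ lies below its concave hull by a surface term. Gross argued that this term also fixes the curvature of $S$, so that macroscopic systems with short-range forces have negative heat capacity. An asymptotic expansion, however, cannot simply be differentiated. Here the curvature itself is estimated, for the planar Potts model with many states and with no averaging over neighbouring energies. At every energy level of the droplet regime the heat capacity is proved to be negative. The curvature is at least of order $R^{-3}$ for a droplet of side $R$, with a constant that is sharp as the number of states grows. When the phases form a strip, Maxwell's construction is exact to all orders in the inverse system size. Near the pure phases the heat capacity is positive.

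## 1 Introduction

A system whose energy is held between those of two coexisting phases must form an interface, and the interface costs entropy. This is the origin of the convex intruder in $S(E)$. Gross [1] concluded from the bimodal canonical energy distribution that the heat capacity is negative at the minimum between the peaks. He argued further that in large systems the curvature of $S$ is that of the surface term, since the volume term is linear.

Bimodality gives positive curvature at one energy at least. The second step asks for much more. For a planar droplet of size $L$ the predicted curvature is of order $L^{-3}$. A correction $(-1)^EL^{-2}$ to $S$ would reverse its sign at every second energy, and would go unnoticed even if the density of states were known up to a factor $1+o(1)$. Oscillations are a real concern, because a lattice droplet can grow row by row.

For the Potts model, the back-bending caloric curve and the succession of homogeneous, droplet and strip states are well known from simulation and capillarity theory [2–5]. The transition is proved to be of first order [6,7], canonical finite-size scaling is known for large $q$ [8,9], and the planar order–disorder interface converges to a Brownian bridge [10].

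The closest rigorous work concerns the planar Ising model at fixed magnetization. It gives the surface term [11–13] and the birth of the droplet at side length $L^{2/3}$ [14]. It also gives the Gibbs–Thomson formula, for a first difference taken over a volume increment proportional to the droplet volume [15]. None of these results determines the sign of the second difference at a given energy, and I know of no earlier result that does so throughout a droplet regime.

The present paper proves this. We freeze the defects of the interface and let the droplet dilate. Each class of droplets obtained in this way has a log-convex density of states, and sums of log-convex functions are log-convex.

## 2 The heat capacity is negative at every energy of the droplet regime

Consider the $q$-state Potts model on the $L\times L$ torus, with $N=L^2$ sites and $H=-\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j}$. Let $e^{S(E)}$ be the number of configurations with energy exactly $E$. Define

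$$\beta(E)=S(E+1)-S(E),\qquad S''(E)=\beta(E)-\beta(E-1),\qquad C(E)=-\frac{\beta(E)^2}{S''(E)} .$$

At $\beta_t=\ln(1+\sqrt q)$ the canonical distribution of $H/N$ concentrates on two values $e_o<e_d$, belonging to the ordered and the disordered phase. The latent heat per site is $\ell=e_d-e_o$. For an integer $E\in[Ne_o,Ne_d]$ put

$$\tau=\tfrac14\ln q,\qquad A_E=\frac{Ne_d-E}{\ell},\qquad R^2=\min(A_E,\,N-A_E).$$

Thus $R^2$ is the area of the minority phase according to the lever rule.

**Theorem.** *There are constants $q_0$ and $K$ such that the following holds for $q\ge q_0$ and $L\ge L_0(q)$.*

**(a) Droplet.** *At every integer energy with $L^{2/3}\le R\le(\frac12-K/\tau)L$,*

$$S''(E)\ \ge\ \Big(1-\frac K\tau\Big)\frac{\tau}{\ell^2R^3}>0,\qquad\text{and hence}\qquad C(E)<0. \tag{1}$$

*Moreover, with the upper sign when $A_E<N/2$,*

$$\beta(E)=\beta_t\pm\frac{2\tau}{\ell R}\big(1+O(1/\tau)\big). \tag{2}$$

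**(b) Strip.** *If $R\ge(\frac12+K/\tau)L$, then $\beta(E)=\beta_t+O(L^{-\infty})$ and $S''(E)=O(L^{-\infty})$.*

**(c) Homogeneous phase.** *There are $c_1,\chi_d,\chi_o>0$, depending on $q$, such that for $R\le c_1L^{2/3}$*

$$S''(E)=-\frac{1+o(1)}{\chi_aN},$$

*where $a\in\{d,o\}$ is the nearer phase.*

Throughout, $q$ is fixed and large before $L\to\infty$. Constants in $O(\cdot)$ are absolute. Those in $O_q(\cdot)$ and $o(\cdot)$, and the constant $c>0$, may depend on $q$. The symbol $O(L^{-\infty})$ means decay faster than every power of $L$. All estimates are uniform in $E$.

The constant in (1) is sharp as $q\to\infty$. To see this, sum $S''$ over the energies on one side with $R_0\le R\le2R_0$, inside the range of (a). By (2) the sum is $(1+O(1/\tau))\,\tau/(\ell R_0)$, and so is the sum of the lower bounds (1). By Markov's inequality,

$$C(E)=-\big(1+O(\tau^{-1/2})\big)\,\frac{\beta_t^2\ell^2}{\tau}\,R^3$$

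at all but a fraction $O(\tau^{-1/2})$ of these energies. For a macroscopic droplet this is of order $-N^{3/2}$.

By (c), the exponent $2/3$ in (a) cannot be lowered. By (b), the fraction $\frac12$ cannot be raised. The curvature of the intruder is therefore located on its flanks, and in the middle it is smaller than any power of $1/N$.

The theorem does not cover the crossovers between the three regimes, small $q$, three dimensions or long-range forces. The bound opposite to (1) is obtained only for most energies.

## 3 The canonical weight splits into a volume term and local interface terms

The contours below are those of [8,9], and Lemma 1 uses standard Pirogov–Sinai arguments [16,17]. We derive the precise form that is needed.

### Contours

Put $e^{\beta_t+z}-1=\sqrt q\,e^y$. Then $y=z+O(q^{-1/2}z)$ is analytic in a fixed disc. The Fortuin–Kasteleyn identity, which also holds for complex $z$, is

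$$Z(\beta_t+z)=\sum_\omega(\sqrt q\,e^y)^{|\omega|}q^{k(\omega)} .$$

Here $\omega$ is a set of open bonds and $k(\omega)$ is its number of clusters.

Tile the torus by cells of side $\frac12$ centred at the sites, bonds and faces. Colour a cell *ordered* if it belongs to an open bond, a site with an open bond, or a face with four open bonds. The other cells are *disordered*. The boundary of the ordered region $\mathcal O$ consists of disjoint simple closed curves, the *contours*.

Across a contour step, the ordered cell always belongs to the object of lower dimension. Each grid line thus has a fixed direction in which the ordered side is on the right. Contours are exactly the directed self-avoiding polygons other than the boundary of one cell. Every disjoint family with matching colours occurs once. A contractible contour has length $|\gamma|\ge4$ and encloses area at most $|\gamma|^2/16$. Translation by $(\frac12,\frac12)$ exchanges the colours.

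Let $N_0,N_1,N_2$ count the ordered site, bond and face cells. The Euler characteristic $N_0-N_1+N_2$ equals $n_+-n_-$, where $n_+$ and $n_-$ count the contractible contours with ordered and disordered inner side. Counting adjacent pairs of cells gives $|\partial\mathcal O|=2(N_0-N_2)$. Hence

$$N_1=2|\mathcal O|-\tfrac12(n_+-n_-),\qquad \tfrac12N_1-N_0=-\tfrac14|\partial\mathcal O|-\tfrac12(n_+-n_-).$$

Also $k(\omega)=N-N_0+n_++k_\infty$. If there are winding contours, $k_\infty$ is half their number. Otherwise it is $1$ for an ordered background and $0$ for a disordered one. It follows that

$$Z=q^N\sum_{\mathcal O}q^{k_\infty}e^{2y|\mathcal O|}\prod_\gamma\rho(\gamma).$$

For a winding contour $\rho=e^{-\tau|\gamma|}$. For a contractible one $\rho=\sqrt q\,e^{\mp y/2}e^{-\tau|\gamma|}$, with the upper sign for an ordered inner side.

Call a contour *small* if it is contractible and has diameter at most $\Lambda=\ln^2L$, and *large* otherwise. Let $\Gamma$ denote a matching family of large contours together with its colouring. Write $|\Gamma|$ for its total length and $A$ for its ordered area.

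**Lemma 1.** *There is an absolute constant $c_0\in(0,1)$ such that, with $\kappa=q^{-c_0}$ and a normalization $Z_0>0$, for $|z|\le\Lambda^{-3}$,*

$$\frac{Z(\beta_t+z)}{Z_0}=\sum_\Gamma Z_\Gamma(z),\qquad Z_\Gamma=q^{k_\infty}e^{(N-A)f_d+Af_o}\prod_{\gamma\in\Gamma}\rho(\gamma)\prod_{u\in\Gamma}e^{\sum_{m\ge1}\Phi_m(u)} . \tag{3}$$

*Here $u$ runs over the $2|\Gamma|$ vertices of $\Gamma$. The functions $f_a$ and $\Phi_m$ are analytic in $z$ and real for real $z$. They satisfy:*

- *$|\Phi_m(u)|\le\kappa^m$. The value depends only on the part of $\Gamma$ in the square $Q_m(u)$ of radius $m$ about $u$, and is invariant under lattice translations.*
- *$f_a(0)=0$, $f_a'(0)=-e_a+O(L^{-\infty})$, and $f_a''(0)$ tends to a limit $\chi_a$. Moreover $|f_a''|,|f_a'''|\le\kappa$ and $\ell=2+O(\kappa)$.*

*Proof.* For a contractible $\gamma$, let $Z_a(\gamma)$ be the partition function of the contours strictly inside $\gamma$, with colour $a$ next to $\gamma$. Put $\zeta(\gamma)=\rho(\gamma)Z_{\rm in}(\gamma)/Z_{\rm out}(\gamma)$, where the subscripts are the inner and outer colours of $\gamma$. Iteration turns the small contours in a region of colour $a$ into a gas of disjoint contours with outer colour $a$ and activities $\zeta$.

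At $z=0$ we have $\zeta(\gamma)\le e^{-\tau|\gamma|/3}$, by induction on the diameter. Indeed, if this holds for smaller contours, the cluster expansion gives $\ln Z_a(\gamma)=s\cdot\text{area}+O(|\gamma|)$. The half translation shows that $s$ is the same for both colours, and $\rho(\gamma)\le e^{-\tau|\gamma|/2}$.

For complex $z$, each positive term of $Z_a(\gamma)$ is multiplied by $\exp O(|z|\operatorname{diam}^2\gamma)$. So $\zeta$ is analytic with $|\zeta|\le2e^{-\tau|\gamma|/3}$ while $|z|\operatorname{diam}^2\gamma$ is below a small absolute constant.

The Kotecký–Preiss criterion [17] now gives the logarithm of the gas partition function as a sum of weights $\phi_a(X)$ over connected clusters $X$ of contours. With $|X|$ the total length,

$$\sum_{X\ni u}|\phi_a(X)|e^{\tau|X|/6}\le1 .$$

This bound holds with each weight replaced by its supremum over the allowed activities. By Cauchy's estimate, each $z$-derivative costs a factor $O(|X|^2)$.

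Let $s_a=N^{-1}\sum_X\phi_a(X)$. By the half translation, $s_d(0)=s_o(0)$. Define $f_d=s_d-s_d(0)$ and $f_o=2y+s_o-s_o(0)$. Clusters with $|X|<\Lambda$ do not depend on $L$, so the stated properties follow, with $e_a=-\lim f_a'(0)$. These limits are identified with the canonical peaks in Lemma 2.

Let $V_a$ be the open region of colour $a$. Let $\bar X$ be the union of the unit squares centred at sites that meet $X$. Translation invariance gives

$$\sum_{X\subset V_a}\phi_a(X)=s_a|V_a|+\sum_X\phi_a(X)\Big(1_{X\subset V_a}-\frac{|\bar X\cap V_a|}{|\bar X|}\Big).$$

The bracket vanishes unless $\Gamma$ meets $\bar X$, and it is determined by $\Gamma\cap\bar X$. Share each term equally among the vertices of $\Gamma$ in $\bar X$, and collect terms by the diameter of $\bar X$. This defines $\Phi_m$. ∎

Write $h=f_o-f_d$, so that $h(0)=0$ and $h'(0)=\ell+O(L^{-\infty})$.

### Labels

We expand the interaction into positive terms, by a device familiar from interface expansions (see [18]). Put

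$$\psi_0=1-\frac{4\kappa}{1-\kappa},\qquad \psi_m=e^{\Phi_1+\dots+\Phi_m}-e^{\Phi_1+\dots+\Phi_{m-1}}+4\kappa^m\quad(m\ge1).$$

Then $e^{\sum\Phi_m}=\sum_{m\ge0}\psi_m$, and $|\psi_m-4\kappa^m|\le2\kappa^m$ for $m\ge1$.

So $Z_\Gamma$ is a sum of weights $Z_{\hat\Gamma}$ of *labelled* families, in which each vertex carries a label $m_u\ge0$ and a factor $\psi_{m_u}(u)$. These weights are positive for real $z$. If $m_u\ge1$, call $Q_{m_u}(u)$ the *range* of $u$.

Put $M=\sum m_u$. Large contours have length at least $\Lambda$, and there are at most $4N\cdot4^l$ contours of length $l$. Therefore

$$\sum_{\rm labels}\kappa^{-M/2}|Z_{\hat\Gamma}|\le q\,e^{-(\tau-1)|\Gamma|}\big|e^{(N-A)f_d+Af_o}\big|,\qquad\sum_{\Gamma\ne\emptyset}e^{-4|\Gamma|}=O(L^{-\infty}). \tag{4}$$

### Fixing the energy

Let $P(E)=e^{S(E)-\beta_tE}/Z_0$, and let $E'$ stand for any of $E-1,E,E+1$. With $t_0=L^{-1/4}$ define

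$$[F](E')=\frac1{2\pi}\int_{-t_0}^{t_0}F(it)\,e^{itE'}dt .$$

Call $F$ *tame* if it is a finite sum of terms $e^{(N-A)f_d+Af_o+g}$ with $0\le A\le N$, where $g$ is analytic for $|z|\le\Lambda^{-3}/2$, is real on the real axis, and has $|g'|,|g''|\le L^{3/2}$. By Cauchy's estimate, labelled and unlabelled families of length $O(L)$ have tame weights.

**Lemma 2.** *We have $\chi_d,\chi_o>0$ and*

$$P(E')=\sum_\Gamma[Z_\Gamma](E')+O_q(e^{-cL^{3/2}}). \tag{5}$$

*Let $F$ be tame and $x$ real with $|x|\le L^{-3/5}$. Then*

$$|F(x+it)|\le F(x)e^{-cNt^2}\quad(|t|\le t_0),\qquad |[F](E')|\le F(x)e^{xE}. \tag{6}$$

*Moving the integration in $[F]$ to the line $\operatorname{Re}z=x$ changes it by at most $e^{-cL^{3/2}}F(x)e^{xE}$.*

*Proof.* Choose at least $N/10$ mutually non-adjacent pairs of neighbouring sites, and condition on all other spins. The pairs become independent. For $q\ge8$, each pair has two states whose energies differ by one, both of probability at least $c$. Hence

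$$|Z(\beta_t+it)|\le Z(\beta_t)\,e^{-cNt^2},\qquad |t|\le\pi. \tag{7}$$

For bounded real $s$, equations (3) and (4) give

$$Z(\beta_t+is/L)/Z_0=e^{-isLe_d-\chi_ds^2/2}+q\,e^{-isLe_o-\chi_os^2/2}+o(1).$$

Taking $s$ of order $1/L$ shows that $H/N$ concentrates on $e_d$ and $e_o$. Taking $s=0$ and using (7) gives (5). Now approximate any fixed $s$ by values with $sL\ell\in2\pi\mathbb Z$. Then (7) gives $e^{-\chi_ds^2/2}+qe^{-\chi_os^2/2}\le(1+q)e^{-cs^2}$, so both $\chi_a$ are positive.

The first bound in (6) follows by Taylor expansion. When the line is moved, the integrand on the two horizontal segments is at most $F(x)e^{xE}\exp\{O(N|x|)-cNt_0^2\}$, and $N|x|\le L^{7/5}$. This proves the remaining assertions. ∎

**Lemma 3.** *The following bound sums of absolute values of terms in (5).*

1. *Labelled families with $|\Gamma|\ge l>0$ and $M\ge M_0$ contribute at most $q\,e^{-(\tau-5)l}\kappa^{M_0/2}$. Their weights at $z=0$ obey the same bound.*
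2. *Labelled families with $|\Gamma|\le3L$ and $|A-A_E|\ge\Delta$ contribute $O_q(e^{-\ell x\Delta+\kappa Nx^2})$, for any $0\le x\le L^{-3/5}$.*
3. *Fix $\hat\Gamma_0$ of length at most $3L$. Let $\Gamma'$ run over the non-empty families of contractible large contours, of total length at most $l\le L$, that can be added without changing the colours outside them. If $|x|\le\min(L^{-3/5},\tau/l)$, then*

$$\sum_{\Gamma'}\Big|\big[Z_{\hat\Gamma_0}Z_{\Gamma_0\cup\Gamma'}/Z_{\Gamma_0}\big](E')\Big|=O(L^{-\infty})\,Z_{\hat\Gamma_0}(x)e^{xE}.$$

*Proof.* Item 1 follows from (4), since $\operatorname{Re}f_a(it)\le0$. For item 2 use (4) and (6) at $x$ or $-x$, according to the sign of $A_E-A$, together with

$$\big|(N-A)f_d(x)+Af_o(x)+xE-\ell x(A-A_E)\big|\le\kappa Nx^2+o(1). \tag{8}$$

In item 3, adding $\Gamma'$ changes the area by at most $|\Gamma'|^2/16$. By locality, it changes the sum of the $\Phi_m$ by $O(\kappa|\Gamma'|)$. Thus $Z_{\Gamma_0\cup\Gamma'}(x)/Z_{\Gamma_0}(x)\le e^{-\tau|\Gamma'|/2}$. Each function in brackets is tame, so (6) and (4) apply. ∎

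## 4 The density of states of a droplet is a mixture of log-convex functions

We prove (a) for $A_E=R^2$. For the other side, exchange the colours by the half translation and replace $(z,E)$ by $(-z,-E)$. The properties used below are unchanged, and the background contributes only a constant factor $q$.

### Only one nearly square droplet matters

Put $\epsilon=K_0/\tau$ with $K_0=20/c_0$, and take $K\ge K_0$. Call a labelled contractible contour with ordered inner side *regular* if

$$|\gamma|\le4R(1+\epsilon),\qquad|A-R^2|\le2R^2/\tau,\qquad M\le\epsilon R .$$

Call a contribution *negligible* if it is $O_q(e^{-(4\tau+10)R})$.

Families longer than $4R(1+\epsilon)$ are negligible by Lemma 3(1). So are those with $|A-R^2|>R^2/\tau$, by Lemma 3(2) with $x=3\tau^2/R$, because $N\le R^3$.

A remaining family is shorter than $2L$. It therefore has no winding contours, and its background is disordered. Its longest contour $\gamma$ satisfies $A\le|\gamma||\Gamma|/16$, so $|\gamma|\ge4R(1-2\epsilon)$. The other contours have total length at most $12\epsilon R$ and enclose area at most $9\epsilon^2R^2\le R^2/\tau$. Hence $\gamma$ is outermost, has ordered inner side, and satisfies the first two conditions of regularity.

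Remove the other contours by Lemma 3(3). Since $|\gamma|\ge4R(1-2/\tau)$, labellings with $M>\epsilon R$ are negligible by Lemma 3(1). The same bounds allow us to add non-regular single contours. So for any set $\mathcal D$ of labelled contours of length at most $3L$ that contains all regular ones,

$$P(E')=\sum_{\hat\gamma\in\mathcal D}[Z_{\hat\gamma}](E')+O(L^{-\infty})\sum_{\hat\gamma\in\mathcal D}\min_{|x|\le2\tau/R}Z_{\hat\gamma}(x)e^{xE}+O_q(e^{-(4\tau+10)R}). \tag{9}$$

**Lemma 4.** *The bounding box of a regular contour has sides $W,W'$ with $W+W'=2R+O(\epsilon R)$ and $W-W'=O(\sqrt\epsilon R)$. Outside the four corner squares of side $R/10$, the contour lies within $\delta=O(\epsilon R)$ of the boundary of the box.*

*Proof.* Use $2(W+W')\le|\gamma|$ and $WW'\ge A$. These give the first assertion. They also give $\lambda:=|\gamma|-2(W+W')=O(\epsilon R)$ and $WW'-A=O(\epsilon R^2)$.

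Call an axis-parallel line through the box *good* if it crosses $\gamma$ exactly twice and less than $R/20$ of its length in the box lies outside $\gamma$. In either direction the other lines have measure at most $\lambda/2+20(WW'-A)/R$. Choose $\delta=O(\epsilon R)$ larger than this.

Take a point at distance at least $R/10$ from the vertical sides and at least $\delta$ from the horizontal sides. There are good horizontal lines above and below it, and good vertical lines within $\delta$ on both sides of it. Their four intersection points lie inside $\gamma$. So does the boundary of the rectangle they span, and hence so does the point. The same argument applies with the directions exchanged. ∎

### Freezing the defects

Columns and rows are the strips of width one centred on lattice lines. Put $r=\lfloor R/8\rfloor$. Translate a regular contour so that it occupies columns $0,\dots,w$, and so that its part in columns $0,\dots,r$ has lowest row $0$. Let $w'$ be the highest row of that part. By Lemma 4,

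$$p:=\tfrac12(w+w')=R+O(\epsilon R).$$

Cut the columns in half at height $w'/2$ and the rows at abscissa $w/2$. A half-column is *flat* if the contour meets it in one horizontal segment and no range meets it. Flat half-rows are defined in the same way.

Among the columns $r<i<w-r$, only $O(\epsilon R)$ halves are not flat. Indeed, the vertical length of the contour there is at most $4\delta+\lambda$, lines with more than two crossings have measure at most $\lambda/2$, and the ranges meet $O(M)$ columns. The same holds for rows.

We leave two kinds of variables free.

*Runs.* The halves of the columns $2r<i<w-2r$ and of the rows $2r<i<w'-2r$ form four sides, $j=1,\dots,4$. A *run* is a maximal string of flat halves in one side. Side $j$ has $k_j$ runs, where $1\le k_j=O(\epsilon R)$. Write their lengths as $1+n_{ji}$ with $n_{ji}\ge0$, and put $n_j=\sum_in_{ji}$.

*Switches.* For $1\le i\le r/4$, pair the upper halves of columns $r+i$ and $2r+1-i$. Their distance is $D_i=r+1-2i$. The pair is a *switch* if no range meets it and the contour crosses each of the two halves once, with height increments $s_i$ and $-s_i$. The crossings must be straight ($s_i=0$) or contain one vertical segment of length one ($s_i=\pm1$). The directions of the grid lines fix the position of that segment. All but $O(\epsilon R)$ pairs are switches with $s_i=0$.

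The runs and switches cut the contour into pieces, each carrying its own ranges. Keep these pieces rigid. Choose the $s_i\in\{-1,0,1\}$ freely. Choose the $n_{ji}\ge0$ so that all four totals $n_j$ change by the same integer, subject to $|p-R|\le R/\sqrt\tau$. Give new vertices the label $0$. Then $n_j-p$ is constant and $n_j\ge R/3$. The resulting contours form a *class*.

Every member is a simple closed contour. Different pieces on one side occupy different columns or rows, and the switches move pieces vertically by at most $R/16$, so different sides stay apart. Each range contains the same picture as before, and the whole contour with its ranges fits in a square of side less than $L$.

Columns $0,\dots,r$ are unaffected by the switches, so the rules above recognize the same runs and switches in every member. Two classes are therefore equal or disjoint. In (9) we take $\mathcal D$ to be the union of the classes, each contour in its $N$ positions.

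Within a class,

$$|\gamma|=4p+l_0+2\sum_is_i^2,\qquad A=p^2+A_0+\sum_{j,i}n_{ji}\eta_{ji}+\sum_i\big(s_iD_i+\tfrac12s_i^2\big). \tag{10}$$

Here $\eta_{ji}=O(\epsilon R)$ is the outward displacement of a run from the corresponding side of $[0,w]\times[0,w']$. The numbers $\eta_{ji}$, $l_0$ and $A_0$ are constant in the class.

To check (10), use $A=\oint u_2\,du_1$. Lengthening one top run and one bottom run adds $w'$ plus their two displacements, and similarly for rows. Also $ww'-p^2$ is constant. A switch adds $D_i+\frac12$ if $s_i=1$ and removes $D_i-\frac12$ if $s_i=-1$. Evaluating (10) on a regular member gives $A_0=O(\epsilon R^2)$.

### Summing over a class

We use the classical identity

$$1=\binom{n+k-1}{k-1}\int\frac{n!}{n_1!\cdots n_k!}\,\nu_1^{n_1}\cdots\nu_k^{n_k}\,d\nu,\qquad n=n_1+\dots+n_k,$$

where $d\nu$ is the uniform probability measure on the simplex. Insert it once for each side. Let $\alpha$ consist of a class and four vectors $\nu_j$, and let $\int d\alpha$ include the sum over classes. The multinomial theorem gives

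$$\sum_{\hat\gamma\in\mathcal D}Z_{\hat\gamma}(z)e^{zE}=\int d\alpha\sum_pe^{\Psi(p,z)},$$

where

$$\begin{aligned}\Psi={}&Nf_d+zE+g+h\,(p^2+A_0)-4\tau_1p\\&+\sum_j\Big[\ln\binom{n_j+k_j-1}{k_j-1}+n_j\ln\varphi_j(h)\Big]+\sum_{\rm switches}\ln\theta_i(h),\end{aligned} \tag{11}$$

$$\varphi_j(h)=\sum_i\nu_{ji}e^{h\eta_{ji}},\qquad\theta_i(h)=1+2e^{-2\tau_1+h/2}\cosh(hD_i).$$

Here $\tau_1=\tau-2\ln\psi_0=\tau+O(\kappa)$. The function $g(z)$ collects the frozen factors, and its first three derivatives are $O(R\Lambda^9)$. Away from the real axis, $e^\Psi$ means the corresponding product. For each allowed $p$, the function $e^{\Psi-zE}$ is tame. Define

$$P_\alpha(E')=\sum_p\big[e^{\Psi(p,z)-zE}\big](E').$$

**Proposition 5.** *Uniformly in $\alpha$, the numbers $P_\alpha(E')$ are positive, and*

$$\frac{P_\alpha(E+1)P_\alpha(E-1)}{P_\alpha(E)^2}=1+\frac{\tau+O(1)}{\ell^2R^3},\qquad\ln\frac{P_\alpha(E+1)}{P_\alpha(E)}=\frac{2\tau+O(1)}{\ell R}. \tag{12}$$

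*Proof. Step 1: the saddle point.* The binomial coefficients are polynomials in $p$, so $p$ may be taken real. Consider the rectangle $|p-R|\le R/\sqrt\tau$, $\tau/R\le\ell x\le3\tau/R$. There $c\le\theta_i-1\le e^{-\tau}$. Differentiate (11) at $z=x$, using $N\le R^3$ and $k_j,|\eta_{ji}|=O(R/\tau)$:

$$\begin{gathered}\Psi_p=2\ell xp-4\tau+O(1),\qquad\Psi_z=\ell(p^2-R^2)+O(R^2/\tau),\\ \Psi_{pp}=2\ell x+O(1/R),\qquad\Psi_{pz}=2\ell p+O(R/\tau),\qquad cR^3\le\Psi_{zz}\le O(R^3/\tau^2).\end{gathered} \tag{13}$$

For $\Psi_{zz}$, note that the second derivatives of $\ln\varphi_j$ and $\ln\theta_i$ in $h$ are variances. The former are $O(R^2/\tau^2)$. The latter lie between $cR^2$ and $e^{-\tau}R^2$.

By (13), the equation $\Psi_p=0$ has a unique solution $x(p)$. Along this curve $\Psi_z$ increases and changes sign. So there is a unique critical point, and

$$p_*=R\big(1+O(1/\tau)\big),\qquad x_*=\frac{2\tau+O(1)}{\ell R}.$$

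Let $\Psi_*$ be the value there. With derivatives taken at this point,

$$J:=\Psi_{pz}^2-\Psi_{pp}\Psi_{zz}=4\ell^2R^2\big(1+O(1/\tau)\big),\qquad\sigma:=\frac{\Psi_{pp}}J=\frac{\tau+O(1)}{\ell^2R^3}.$$

*Step 2: decay in $p$.* For the term with index $p$, move the integration to the line with real part

$$x_p=x_*-\frac{2\tau}{\ell R^2}(p-p_*).$$

This stays in the rectangle. By (13), the second derivative of $p\mapsto\Psi(p,x_p)$ is $(4\tau-8\tau+O(\sqrt\tau))/R$. Hence

$$\Psi(p,x_p)\le\Psi_*-\tau(p-p_*)^2/R. \tag{14}$$

*Step 3: decay in $t$.* For allowed $p$ and $|t|\le t_0$ we claim

$$\big|e^{\Psi(p,x+it)}\big|\le e^{\Psi(p,x)}\exp\{-c\min(R^3t^2,\ln^2L)\}. \tag{15}$$

This estimate excludes row-by-row oscillations, which would appear at $t$ of order $1/R$.

For $|t|\ge(\ln L)/L$ it follows from (6). For smaller $t$, write $h(x+it)=h(x)+O(t^2)+it'$ with real $t'=(\ell+o(1))t$. The factors other than the $\theta_i$ grow in modulus by at most $e^{O(R^2t^2)}$ altogether. The terms $1$ and $e^{-2\tau_1+h(D_i+1/2)}$ of $\theta_i$ both have modulus at least $c$. Therefore

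$$|\theta_i(h(x+it))|\le\theta_i(h(x))\exp\big\{O(Rt^2)-c\big[1-\cos\big(t'(D_i+\tfrac12)\big)\big]\big\}.$$

If $|t'|r\le1$, each square bracket is at least $cR^2t^2$. If $|t'|r>1$, the phases of all the pairs form an arithmetic progression with step $o(1)$ and span at least $0.49$. At least half of them are then at distance at least $1/20$ from $2\pi\mathbb Z$. Only a fraction $O(\epsilon)$ of the pairs fail to be switches.

In both cases the brackets sum to at least $cR\min(1,R^2t^2)$. This dominates $O(R^2t^2)$, because $R^2t^2\le\ln^2L=o(R)$. So (15) holds.

*Step 4: the Gaussian integral.* Put $\xi=z-x_*$. By (14) and (15), we may restrict to $|p-p_*|\le R^{1/2}\ln L$ and $|t|\le R^{-3/2}\ln L$, with error $O(L^{-\infty})e^{\Psi_*}$.

In this region $\varphi_j$ and $\theta_i$ have no zeros, and (11) gives $\partial_p^{3-k}\partial_z^k\Psi=O_q(R^{2k-2})$ for $0\le k\le3$. Thus $\Psi-\Psi_*$ equals its quadratic Taylor polynomial $Q$ up to $O_q(R^{-1/2}\ln^3L)$.

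In the variables $(p-p_*)/\sqrt R$ and $tR^{3/2}$, the form $Q$ has bounded coefficients and a uniformly negative definite real part. To leading order we may therefore replace the sum over $p$ by an integral, both for the total mass and for the moments of $R^{3/2}\xi$. Integrating first over $t$ and then over $p$ gives, for real $b$,

$$\int dp\int\frac{dt}{2\pi}\,e^{Q+b\xi}=J^{-1/2}e^{\sigma b^2/2}.$$

Consequently

$$P_\alpha(E)=(1+o(1))\,J^{-1/2}e^{\Psi_*}>0. \tag{16}$$

The first two normalized moments of $\xi$ are $\mu_1=o(R^{-3/2})$ and $\mu_2=\sigma+o(R^{-3})$. Changing the energy by $\pm1$ multiplies the integrand by $e^{\pm x_*}e^{\pm\xi}$, so

$$P_\alpha(E\pm1)=e^{\pm x_*}P_\alpha(E)\big(1\pm\mu_1+\tfrac12\mu_2+o(R^{-3})\big).$$

Both statements in (12) follow. ∎

### Proof of (a)

In the second term of (9), split the weight of each contour over $\alpha$ and choose $x=x_p$. By (14) and (16), that term is $O(L^{-\infty})\int P_\alpha(E)\,d\alpha$.

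For the last term, take a square contour of side $R+O(1)$ with all labels zero. It is regular and has one run per side, so its class is an atom of $d\alpha$. By (8) and (14), this class has $\Psi_*\ge-(4\tau+1)R$. Since all $P_\alpha$ are positive,

$$P(E')=\big(1+O(L^{-\infty})\big)\int P_\alpha(E')\,d\alpha .$$

The second formula in (12) now gives (2). The first formula and the Cauchy–Schwarz inequality give

$$\begin{aligned}\int P_\alpha(E+1)\,d\alpha\int P_\alpha(E-1)\,d\alpha&\ge\Big(\int\sqrt{P_\alpha(E+1)P_\alpha(E-1)}\,d\alpha\Big)^2\\&\ge\Big(1+\frac{\tau-O(1)}{\ell^2R^3}\Big)\Big(\int P_\alpha(E)\,d\alpha\Big)^2 .\end{aligned}$$

Taking logarithms proves (1), once $K$ is large enough. ∎

## 5 The entropy is linear for a strip and concave near the pure phases

### Proof of (b)

Apply Lemma 3, with $x=3\tau^2/L$ in item 2. At a cost $O_q(e^{-(2\tau+10)L})$ we may assume $|\Gamma|\le2L(1+\epsilon)$ and $|A-A_E|\le N/\tau$.

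Without winding contours we would have $\min(A,N-A)\le N(1+\epsilon)^2/4$, which contradicts the assumption on $R$. So there are exactly two winding contours, and they wind along the same axis. Take it to be horizontal, the other case being identical.

Remove the other contours by Lemma 3(3) at $x=0$, and discard labellings with $M>\epsilon L$. This gives the analogue of (9) for pairs with length at most $2L(1+\epsilon)$, $|A-A_E|\le2N/\tau$ and $M\le\epsilon L$. Each contour of such a pair stays in a band of height $O(\epsilon L)$ and is flat in all but $O(\epsilon L)$ columns.

On the contour that has the ordered phase below it, define switches as before, with $r=\lfloor L/8\rfloor$. Let $p$ be the integer part of the vertical distance, across the ordered strip, between the highest points of the two contours in column $0$. A class $\alpha$ consists of all switch states and all integer vertical translates of this contour with $|p-A_E/L|\le L/16$. The other contour is frozen.

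Since $L/4\le A_E/L\le3L/4$, the two contours stay at distance at least $L/10$. Classes are again equal or disjoint, and (11) becomes

$$\Psi(p,z)=Nf_d+zE+g+h\,(Lp+A_0)+\sum_i\ln\theta_i(h),\qquad A_0=O(\epsilon N).$$

The value $\Psi_0=\Psi(p,0)$ does not depend on $p$. The derivative $\Psi_z(p,0)=\ell(Lp-A_E)+O(\epsilon N)$ is affine in $p$. So there is an integer $p_0=A_E/L+O(\epsilon L)$ with $\Psi_z(p_0,0)=O(L)$.

For $|x|\le L^{-3/2}$ we have $\Psi_{zz}=O_q(L^3)$, and hence $\Psi(p_0,x)=\Psi_0+O_q(1)$. The proof of (15) applies with $L$ in place of $R$.

Integrate the terms $p\ge p_0$ along $\operatorname{Re}z=-L^{-3/2}$ and the terms $p<p_0$ along $\operatorname{Re}z=L^{-3/2}$. By (15) we may restrict to $|t|\le L^{-5/4}$. There the terms are $O_q(e^{\Psi_0-|p-p_0|/\sqrt L})$, so both sums may be extended to infinity. They are geometric series, with sums $\mp(e^{hL}-1)^{-1}e^{\Psi(p_0,z)}$.

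Close the two lines into a rectangle. Its horizontal sides contribute $O(L^{-\infty})e^{\Psi_0}$, by (15). Thus

$$P_\alpha(E')=\frac1{2\pi i}\oint\frac{e^{\Psi(p_0,z)+z(E'-E)}}{e^{h(z)L}-1}\,dz+O(L^{-\infty})e^{\Psi_0}=\frac{e^{\Psi_0}}{Lh'(0)}\big(1+O(L^{-\infty})\big),$$

because the only pole inside is $z=0$. The residue does not depend on $E'$.

A pair of straight contours gives a class with $\Psi_0\ge-2\tau_1L$, so the discarded terms are relatively $O(L^{-\infty})$. Summing over the classes gives $P(E\pm1)/P(E)=1+O(L^{-\infty})$. ∎

### Proof of (c)

By the exchange of colours it suffices to treat $A_E=R^2$. Put $\Psi(z)=Nf_d(z)+zE$. Since $\chi_d>0$, for small $c_1$ this function has a real critical point $x_*$ with $|x_*|\le L^{-2/3}$ and $\Psi(x_*)\ge-L^{2/3}$.

Families longer than $L^{2/3}$ contribute at most $q\,e^{-(\tau-5)L^{2/3}}$. Shorter families with ordered background contribute $O_q(e^{-cL^{4/3}})$, by Lemma 3(2) with $x=L^{-2/3}$. The remaining non-empty families contribute $O(L^{-\infty})e^{\Psi(x_*)}$, by Lemma 3(3) with $\Gamma_0$ empty. Therefore

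$$P(E')=\frac1{2\pi}\int_{-t_0}^{t_0}e^{\Psi(x_*+it)+(x_*+it)(E'-E)}dt+O(L^{-\infty})e^{\Psi(x_*)}.$$

By (6) we may restrict to $|t|\le(\ln L)/L$. There $\Psi(x_*+it)=\Psi(x_*)-\frac12\chi_dNt^2+o(1)$. So $P(E)$ is of order $e^{\Psi(x_*)}/L$, and the first two normalized moments of $it$ are $o(1/L)$ and $-(1+o(1))/(\chi_dN)$. Expanding $e^{\pm it}$ as in Step 4 gives $S''(E)=-(1+o(1))/(\chi_dN)$. ∎
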